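\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{say}[theorem]{}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{Monodromy of covers of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study covers of K3 surfaces of arbitrary degree and relate their Kodaira dimension to their monodromy group. Let $S$ be a K3 surface of Picard number one whose genus exceeds an absolute constant. We prove that an indecomposable cover of $S$ is of general type, unless its monodromy group is a large alternating or symmetric group. In particular every solvable cover of $S$ is of general type, $S$ has no rational self-map of degree greater than one with solvable monodromy, and no covering family of elliptic curves on $S$ can be solved by radicals.

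For K3 surfaces of any Picard number, outside finitely many families, we give two conditions on the monodromy under which a cover is of general type exactly when its branch curve is big. All the bounds are independent of the degree of the cover and of the singularities of its branch curve.
\end{abstract}

\maketitle

\section{Introduction}

Whether a Galois cover of a K3 surface is of general type can be read from its branch curve. Garbagnati and Penegini \cite{GP} work this out for Galois triple covers: the cover is of general type if and only if the components of the branch curve span a lattice containing a class of positive square, that is, if and only if the branch curve is big. They also construct non-Galois triple covers of every admissible Kodaira dimension.

For non-Galois covers in general the criterion fails. Every projective K3 surface $S$ is covered by curves of geometric genus one \cite[Chapter 13]{H}, so it is dominated by an elliptic surface, although for $\Pic(S)\simeq\Z$ every curve on $S$ is big. Even the covers of Kodaira dimension zero are poorly understood. Dedieu \cite{De} conjectured that a very general K3 surface has no rational self-map of degree greater than one. A proof is announced in the preprint \cite{Ch}, while the question is listed as open in \cite[Problem 8]{E}. See also \cite{V} for the Galois theory of rational maps between Calabi--Yau manifolds.

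In this paper we determine, in all degrees at once, which kind of monodromy can be responsible for this failure. Our main result is the following.

\begin{theorem}\label{main}
For every integer $k\geq 5$ there is an integer $n(k)$ with the following property. Let $S$ be a K3 surface on which every irreducible curve has self-intersection greater than $n(k)$; for instance, let $\Pic(S)=\Z H$ with $H^2>n(k)$. Let $f\colon X\to S$ be an indecomposable cover of any degree. Then either
\begin{itemize}
\item $X$ is of general type, or
\item the monodromy group of $f$ is $\Alt_m$ or $\Sym_m$, acting on the $\ell$-element subsets of $\{1,\ldots,m\}$, where $\ell\geq1$ and $m\geq k\ell$.
\end{itemize}
\end{theorem}

The second case occurs on every such surface, because of the elliptic covers. No genericity is assumed, so the theorem applies to surfaces defined over number fields as well.

\begin{corollary}\label{cor}
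Let $S$ be as in Theorem \ref{main}, and let $Y\dashrightarrow S$ be a dominant rational map of degree greater than one from a surface not of general type. Then its monodromy group has a quotient $\Alt_m$ or $\Sym_m$ with $m\geq k$. In particular:
\begin{enumerate}
\item every cover of $S$ with solvable monodromy is of general type;
\item $S$ has no rational self-map of degree greater than one with solvable monodromy;
\item for every irreducible one-parameter family of curves of geometric genus one covering $S$, the Galois group of the curves through the generic point is not solvable.
\end{enumerate}
\end{corollary}

The model for these statements comes from curves. Zariski \cite{Z} proved that a general curve of genus greater than $6$ is not a solvable cover of the line. By \cite{GM,GS}, the indecomposable maps to the line from a general curve of genus at least $4$ have alternating or symmetric monodromy. As in those works and in \cite{GT,FM}, we consider the proportion of sheets moved by a local monodromy. For curves this proportion enters through the Riemann--Hurwitz formula. For surfaces we need a substitute that tolerates arbitrary singularities of the branch curve.\\

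In Section \ref{sec:prelim} we describe the canonical divisor of a cover which is not of general type. In Section \ref{sec:large} we treat the case in which a local monodromy moves more than half of the sheets. A weighted Euler number then bounds the topology of the branch curve, and the logarithmic Bogomolov--Miyaoka--Yau inequality bounds the degree of $S$. In Section \ref{sec:bounded} we allow any fixed proportion of moved sheets, provided that the ramification indices are bounded. There the main tool is the Hodge index theorem on the Galois closure. These two sections do not use the classification of finite simple groups, and they extend the criterion of \cite{GP} as follows.

\begin{theorem}\label{criterion}
Given real numbers $\eta,c>0$ and an integer $r$, there is an integer $n$ with the following property. Let $S$ be a K3 surface without nef and big divisors of square at most $n$. Let $f\colon X\to S$ be a cover of degree $d$ satisfying one of these conditions:
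\begin{enumerate}[{\rm (a)}]
\item every local monodromy moves at least $(\frac12+\eta)d$ sheets;
\item $f$ is indecomposable, its ramification indices are at most $r$, and every nontrivial element of its monodromy group moves at least $cd$ sheets.
\end{enumerate}
Then $X$ is of general type if and only if the branch curve is big.
\end{theorem}

The excluded surfaces lie in finitely many families. Condition (a) holds with $\eta=1/6$ for all triple covers, and more generally for all indecomposable solvable covers of odd degree.

In Section \ref{sec:groups} we deduce Theorem \ref{main} from the two previous sections and from the classification, due to Burness and Guralnick \cite{BG}, of the primitive groups containing an element with many fixed points.

We do not settle Dedieu's conjecture. For surfaces of large genus, Theorem \ref{main} reduces it to the non-existence of maps between K3 surfaces with alternating or symmetric monodromy. We also do not decide whether $\ell\geq2$ occurs, and we do not compute $n(k)$.

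Two ingredients have precedents in the literature on surfaces. Dedieu \cite{De} studies self-maps through the tree of exceptional curves which supports their ramification. The use of the Hodge index theorem on covers to constrain the branch curve goes back to Nori \cite{No} and Kulikov \cite{Ku}.\\

\textbf{Notation and conventions.} We work over $\mathbb C$, and K3 surfaces are projective. A \emph{cover} is a finite morphism $f\colon X\to S$ of degree $d\geq2$ from a normal irreducible surface. It is \emph{indecomposable} if it has no intermediate cover, or equivalently if its monodromy group is primitive. We write $X'$ for the minimal resolution of $X$ and $X^\circ$ for the minimal model, and we set $\kappa(X)=\kappa(X')$.

The topological Euler number is denoted by $e(\cdot)$. For a constructible function $\varphi$ with integer values we put $\int\varphi\,de=\sum_i i\,e(\varphi^{-1}(i))$. This integral is additive, and it is unchanged if $\varphi$ is summed over the fibres of a finite map. On normal surfaces we use Mumford's intersection product \cite{Mu}. A reduced curve is big if and only if the intersection form on its components is not negative semidefinite.

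\section{Covers which are not of general type}\label{sec:prelim}

\begin{say}\label{setup}
Let $f\colon X\to S$ be a cover of degree $d$ of a K3 surface. Let $\Omega$ be a general fibre and $G\subset\Sym(\Omega)$ the monodromy group. By purity, $f$ is \'etale outside a reduced curve $R\subset X$. In particular $R$ contains the singular points of $X$. Let $B=f(R)=\bigcup B_i$ be the branch curve. A small loop around $B_i$ defines a \emph{local monodromy} $t_i\in G$, up to conjugation, and we denote by $n_i$ the number of sheets it moves. Since $S$ is simply connected, $B$ is not empty and $G$ is generated by the conjugates of the $t_i$.

Let $\rho\colon X'\to X$ be the minimal resolution and $f'=f\circ\rho$. The pullback of the $2$-form of $S$ defines an effective canonical divisor
\begin{equation}\label{eq:K}
K=\sum_j(r_j-1)R_j+\sum_E a_EE
\end{equation}
on $X'$. Here the $R_j$ are the strict transforms of the components of $R$, the $r_j\geq2$ are their ramification indices, and $E$ runs over the $\rho$-exceptional curves. If $E$ maps to $s\in S$, let $z_E\geq1$ be the order of the maximal ideal of $s$ along $E$. Differentiating local coordinates at $s$ gives
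\begin{equation}\label{eq:az}
a_E\geq 2z_E-1\geq z_E .
\end{equation}
Thus $\Supp K=\rho^{-1}(R)$, and $X$ is of general type if and only if $R$ is big.
\end{say}

\begin{lemma}\label{structure}
Assume that $X$ is not of general type.
\begin{enumerate}[{\rm (i)}]
\item Each connected component of $\Supp K$ lies in a fibre of $X'\to X^\circ$ if $\kappa(X)=0$, and in a fibre of the elliptic fibration of $X'$ if $\kappa(X)=1$. In particular $p_a(R_j)\leq1$, and the singularities of $\Supp K$ are nodes, ordinary cusps, tacnodes or ordinary triple points.
\item $e(X)\geq0$.
\item If $\Gamma\subset X$ is a union of components of $R$, then $e(\Gamma)$ is at least the number of rational components of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\kappa(X)=0$, the image of $K$ in $X^\circ$ is effective and numerically trivial, hence zero. If $\kappa(X)=1$, then $K$ has degree zero on the fibres, so it is vertical. The list of singularities follows from Kodaira's list of fibres \cite[Chapter V]{BHPV}.

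(ii) A connected curve with $q$ components has Euler number $1-b_1+q$. Hence $e(X)$ is at least $e(X')$ minus the number of $\rho$-exceptional curves. If $\kappa(X)=0$, all these curves are contracted in $X^\circ$, and $e(X^\circ)\geq0$. If $\kappa(X)=1$, then $e(X')$ is the sum of the Euler numbers of the fibres. A fibre with $q$ components contributes at least $q-1$, and $\rho$ contracts at most $q-1$ of its components.

(iii) We may assume that $\Gamma$ is connected. The map $\rho^{-1}(\Gamma)\to\Gamma$ has connected fibres, so it is surjective on $H_1$. By (i), either $b_1(\rho^{-1}(\Gamma))\leq1$ and all components are rational, or $\rho^{-1}(\Gamma)$ contains a unique elliptic curve, which carries all of its $H_1$. So $b_1(\Gamma)\leq1$, unless $\Gamma$ has exactly one non-rational component, in which case $b_1(\Gamma)\leq2$. The claim follows.
\end{proof}

\begin{say}\label{minimalbig}
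Every big reduced curve on $S$ contains a connected big curve with at most $21$ components. Indeed, a minimal big subcurve is connected. Remove from it a component in such a way that the rest is connected or empty. The rest is negative semidefinite. By Zariski's lemma the kernel of its intersection form is zero or is spanned by an effective divisor. Hence its components are linearly independent in $\Pic(S)$, which has rank at most $20$.
\end{say}

\section{Covers of K3 surfaces: the case of large supports}\label{sec:large}

If two branches of $B$ meet and each moves more than half of the sheets, then some sheets are moved by both. The next proposition says that this can happen only a bounded number of times.

\begin{proposition}\label{weighted}
Assume that $X$ is not of general type, and let $B_0$ be a union of $q$ components of $B$. For $s\in S$ let $n(s)$ be the sum, over the local branches of $B_0$ at $s$, of the numbers $n_i$ of the corresponding components. Then
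\[
\sum_{s\in S}\max\{n(s)-d,\,0\}\leq 2qd .
\]
\end{proposition}

\begin{proof}
For $p\in X$ let $w_0(p)$ be the largest ramification index of a component of $R$ which lies over $B_0$ and passes through $p$. Put $w_0(p)=0$ if there is no such component. Each set $\{w_0\geq i\}$ with $i\geq1$ is a union of components of $R$. By Lemma \ref{structure}(iii),
\[
\int_X w_0\,de=\sum_{i\geq1}e(\{w_0\geq i\})\geq0 .
\]

Let $\varphi(s)=\sum_{f(p)=s}w_0(p)$. Since $w_0(p)$ is at most the local degree at $p$, we have $\varphi(s)\leq d$. We also have $\varphi(s)\leq n(s)$. To see this, choose a general point near $s$ on each branch of $B_0$ at $s$. Each $p$ over $s$ with $w_0(p)>0$ has a nearby ramification point of index $w_0(p)$ over one of the chosen points. Distinct $p$ give distinct ramification points, and the indices of all the ramification points over the chosen points add up to $n(s)$.

Outside a finite set we have $\varphi(s)=n(s)$. If $\widetilde B_i$ is the normalization of $B_i$, we obtain
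\[
\sum_s\bigl(n(s)-\varphi(s)\bigr)=\int_S n\,de-\int_X w_0\,de\leq\sum_{B_i\subset B_0}n_i\,e(\widetilde B_i)\leq 2qd .
\]
Each term on the left is at least $\max\{n(s)-d,0\}$.
\end{proof}

\begin{say}\label{cited}
We recall two results. Let $Y$ be a smooth projective surface and $D$ a connected, big, reduced divisor with simple normal crossings, such that $K_Y+D$ is big. Let $\vol(K_Y+D)$ be the square of the positive part of its Zariski decomposition.
\begin{itemize}
\item One has $\vol(K_Y+D)\leq 3e(Y\setminus D)$. This is the logarithmic Bogomolov--Miyaoka--Yau inequality \cite{KNS,La}; see also \cite[Section 2]{Pa}.
\item There is an absolute constant $m_0$ such that $|m_0(K_Y+D)|$ defines a birational map \cite[Theorem 1.3]{HMX}.
\end{itemize}
\end{say}

\begin{lemma}\label{bounded}
Let $B_0$ be a connected big reduced curve on a K3 surface $S$. Then $S$ has a nef and big divisor whose square is bounded above in terms of $e(S\setminus B_0)$ only.
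\end{lemma}

\begin{proof}
Let $Y\to S$ be a log resolution of $B_0$, obtained by blowing up points over $B_0$, and let $D$ be the reduced preimage of $B_0$. Then $K_Y+D$ is represented by an effective divisor with support $D$, so it is big.

Resolve the base points of the moving part of $|m_0(K_Y+D)|$. We get a birational morphism $\mu\colon Y_1\to S$ and a free linear system $|M|$ on $Y_1$ which defines a birational morphism. By Paragraph \ref{cited},
\[
\delta:=M^2\leq 3m_0^2\,e(S\setminus B_0).
\]
A general member of $|M|$ is birational to a plane curve of degree $\delta$, so adjunction gives $K_{Y_1}M\leq\delta^2$.

Write $M=\mu^*L-\sum m_iE_i$, where the $E_i$ are the total transforms of the exceptional curves. As $M$ is nef and big, so is $L$, and $m_i\geq0$. Since $\sum m_i=K_{Y_1}M$, we find $L^2=\delta+\sum m_i^2\leq\delta+\delta^4$.
\end{proof}

\begin{theorem}\label{thmA}
For every $\eta>0$ there is an integer $n_1(\eta)$ with the following property. Assume that $X$ is not of general type and that the union of the curves $B_i$ with $n_i\geq(\frac12+\eta)d$ is big. Then $S$ has a nef and big divisor of square at most $n_1(\eta)$.
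\end{theorem}

\begin{proof}
By Paragraph \ref{minimalbig}, this union contains a connected big curve $B_0$ with at most $21$ components. Let $\gamma_s$ be the number of its branches at $s$. If $\gamma_s\geq2$, then $n(s)-d\geq\eta\gamma_sd$. So Proposition \ref{weighted} gives $\sum_{\gamma_s\geq2}\gamma_s\leq42/\eta$.

Each $B_i$ is dominated by some $R_j$, hence has geometric genus at most one. Therefore
\[
e(B_0)=\sum_{B_i\subset B_0} e(\widetilde B_i)-\sum_{s\in B_0}(\gamma_s-1)\geq-42/\eta .
\]
Thus $e(S\setminus B_0)\leq24+42/\eta$, and Lemma \ref{bounded} applies.
\end{proof}

\section{Covers of K3 surfaces: the case of bounded ramification}\label{sec:bounded}

If the local monodromies move at most half of the sheets, $B$ may have many nodes at which the two branches move disjoint sets of sheets. Proposition \ref{weighted} does not see such nodes. In this section we bound them on the Galois closure.

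\begin{theorem}\label{thmB}
For every $c>0$ and $r\geq2$ there is an integer $n_2(c,r)$ with the following property. Let $f\colon X\to S$ be an indecomposable cover of degree $d$ of a K3 surface, with $X$ not of general type. Assume that $r_j\leq r$ for all $j$ and that every nontrivial element of $G$ moves at least $cd$ sheets. Then $B_iB_j\leq n_2(c,r)$ for all $i,j$, equal or not.
\end{theorem}

These hypotheses are in force throughout the section. The letter $C$ denotes a positive constant which depends only on $c$ and $r$ and may change from line to line.

\subsection{The local structure of the cover}

\begin{lemma}\label{coefficients}
All the coefficients of $K$ are at most $6r$.
\end{lemma}

\begin{proof}
Factor $X'\to X^\circ$ into blow-ups. In the canonical divisor, each new exceptional curve has a larger coefficient than any curve through its centre. So every exceptional curve of $X'\to X^\circ$, and every curve on which a point is blown up, has coefficient at most that of some $(-1)$-curve contained in $K$. Since $\rho$ is the minimal resolution, this $(-1)$-curve is one of the $R_j$, and its coefficient is less than $r$.

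It remains to consider, when $\kappa(X)=1$, the components of the image of $K$ in $X^\circ$. This image is vertical and has square zero, so it is a sum of positive rational multiples of fibres. Take one of these fibres. Either a point of it is blown up, or it is unchanged in $X'$. In the latter case it is not contracted by $\rho$, so it contains some $R_j$. In both cases one of its components has coefficient less than $r$. The ratio of two multiplicities in a Kodaira fibre is at most $6$.
\end{proof}

Let $d_p$ be the local degree of $f$ at $p\in X$. We call $p$ \emph{standard} if $X$ is smooth at $p$ and $f$ has the form $(u,z)\mapsto(u,z^{d_p})$ in suitable local coordinates. For $s\in S$, let $b(s)$ be the sum of the $d_p$ over the non-standard points $p\in f^{-1}(s)$.

\begin{lemma}\label{count}
The number of rational curves among the $R_j$ is at most $24d$. Moreover
\[
\sum_Ea_E\,KE+\sum_j|KR_j|\leq Cd,\qquad \sum_{s\in S}b(s)\leq Cd .
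\]
\end{lemma}

\begin{proof}
Let $w(p)$ be the largest ramification index of a component of $R$ through $p$, with $w(p)=1$ for $p\notin R$. Then $w(p)\leq d_p$, with equality outside a finite set. Since $\int_X d_p\,de=d\,e(S)$, we have
\begin{equation}\label{eq:euler}
24d=e(X)+\sum_{i\geq2}e(\{w\geq i\})+\sum_p\bigl(d_p-w(p)\bigr).
\end{equation}
By Lemma \ref{structure} every term is nonnegative. The term with $i=2$ is $e(R)$, so at most $24d$ of the $R_j$ are rational.

Next, $0\geq K^2=\sum(r_j-1)KR_j+\sum a_EKE$. As $K$ is effective, a negative term comes from a $(-1)$-curve, which must be one of the rational $R_j$. So the negative terms add up to at least $-24rd$. This proves the first inequality.

Call $p$ \emph{special} if it is a singular point of $X$ or of $R$. Over a special point there is a singular point of $\Supp K$ lying on some $R_j$. By adjunction,
\[
\bigl(K-(r_j-1)R_j\bigr)R_j=r_j\,KR_j+(r_j-1)\bigl(2-2p_a(R_j)\bigr).
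\]
The last term is positive only if $R_j$ is rational. Moreover $R_j$ has at most one singular point, and has one only if it is rational. Summing over $j$, we see that there are at most $Cd$ special points.

We claim that a non-special point $p$ with $d_p=w(p)$ is standard. Assume that $d_p\geq2$, and choose coordinates $(u,z)$ at $p$ with $R=\{z=0\}$. Let $\Phi$ be an equation of the image of the germ $(R,p)$, let $m$ be its multiplicity, and let $(x,y)$ be general coordinates at $f(p)$. All the $d_p$ sheets come together along $R$, so after rescaling $z$ we have $f^*\Phi=z^{d_p}$. Also $dx\wedge dy$ pulls back to a unit times $z^{d_p-1}du\wedge dz$. Pulling back $dx\wedge d\Phi=\Phi_y\,dx\wedge dy$, we find that $x_u$ is a unit times $f^*\Phi_y$.

Let $k$ be the order of $x$ on $R$ at $p$. Then $x_u$ has order $k-1$ on $R$, while $f^*\Phi_y$ has order at least $k(m-1)$. Hence $m=1$. So $\Phi_y$ and $x_u$ are units, and $p$ is standard in the coordinates $(x,z)$ and $(x,\Phi)$.

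A non-standard point is therefore special or satisfies $d_p-w(p)\geq1$. By \eqref{eq:euler} there are at most $Cd$ such points. Since $d_p\leq r+(d_p-w(p))$, the second inequality follows from \eqref{eq:euler} as well.
\end{proof}

\begin{lemma}\label{multiplicity}
One has $\mult_sB\leq C$ for every $s\in S$.
\end{lemma}

\begin{proof}
Let $\Gamma_1,\Gamma_2$ be two general lines through $s$ in a local chart. Write $f'^*\Gamma_i=F+M_i$, where $F=\sum z_EE$ is supported over $s$ and $M_i$ is the strict transform. All the intersection numbers below are computed over $s$. We have
\[
d=f'^*\Gamma_2\cdot M_1=FM_1+M_1M_2 .
\]

Put $R_h=\sum(r_j-1)R_j$. The coefficient of $B_i$ in $f'_*R_h$ is at least $n_i/2\geq cd/2$. Since $E\cdot f'^*\Gamma_1=0$ for every $E$, the projection formula gives
\[
\frac{cd}{2}\mult_sB\leq R_h\cdot f'^*\Gamma_1=KF+(K-R_h)M_1+R_hM_1 .
\]
By \eqref{eq:az} and Lemma \ref{count} we have $KF\leq Cd$. By Lemma \ref{coefficients} we have $(K-R_h)M_1\leq6r\,FM_1\leq6rd$.

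Finally, $M_1$ meets $R_h$ over $s$ only at base points of the pencil spanned by $M_1$ and $M_2$. At such a point $q$ the base ideal has colength $k=(M_1M_2)_q$, so it contains the $k$-th power of the maximal ideal. Hence the general member $M_1$ meets a branch $\gamma$ of $R_h$ at $q$ with multiplicity at most $k\mult_q\gamma$. As $\Supp K$ has multiplicity at most $3$, we get $R_hM_1\leq3r\,M_1M_2\leq3rd$.
\end{proof}

The next lemma says that two branches of $B$ with very high contact cannot ramify the same sheet.

\begin{lemma}\label{discs}
There is an integer $h$, depending only on $r$, with the following property. Let $(x,y)$ be coordinates centred at $s\in S$ such that $\{x=0\}$ is not a branch of $B$. Let $x_0\neq0$ be small enough, and let $\Delta$ be a disc of diameter less than $|x_0|^h$ in the line $\{x=x_0\}$, near $s$. Then every connected component of $f^{-1}(\Delta)$ is a cyclic cover of $\Delta$ with at most one ramification point.
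\end{lemma}

\begin{proof}
By Lemmas \ref{structure}(i) and \ref{coefficients}, at most three further blow-ups over each singular point of $\Supp K$ produce a surface $X''$ on which the divisor of $dx\wedge dy$ has normal crossings. Its coefficients are bounded by an integer $A$ depending only on $r$. We take $h=A+2r+1$.

Let $P$ be a ramification point over $(x_0,y_0)\in\Delta$. For small $x_0$ it lies on one of the finitely many branches of the curves $R_j$ at points of $X''$ over $s$. Choose coordinates $(u,z)$ at the centre of this branch, so that the branch is $\{z=0\}$ and
\[
dx\wedge dy=g\,u^az^{r_j-1}\,du\wedge dz,\qquad g(0)\neq0,\quad 0\leq a\leq A .
\]
Let $k\geq1$ be the order of $x(u,0)$. Then $P=(u_0,0)$, and $|x_0|$ is comparable to $|u_0|^k$.

Set $u=u_0(1+U)$ and $z=u_0^{k+1}\zeta$. As $u_0\to0$, the function $x/x_0$ tends to $(1+U)^k$ uniformly for $|U|\leq1/2$ and $|\zeta|\leq2$. So the curve $\{x=x_0\}$ contains a graph $U=U(\zeta)$ over $|\zeta|\leq1$, which passes through $P$ and tends to $U=0$. On this graph
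\[
dy=\frac{g\,u^az^{r_j-1}}{x_u}\,dz=\lambda\,\zeta^{r_j-1}\bigl(1+o(1)\bigr)\,d\zeta,\qquad
\lambda=\frac{g(0)\,u_0^{\,a+1+(k+1)r_j}}{k\,x_0}.
\]
Thus $(y-y_0)/\lambda$ tends to $\zeta^{r_j}/r_j$, and its only critical point is $\zeta=0$.

Since $a+1+(k+1)r_j-k\leq k(A+2r)$, we have $|x_0|^h/|\lambda|\to0$. Hence the preimage of $\Delta$ in the graph is relatively compact in $\{|\zeta|<1\}$. It has degree $r_j$ over $\Delta$ and is totally ramified at $P$. It is therefore the component of $f^{-1}(\Delta)$ through $P$, and it has the required form. The components without ramification points map isomorphically to $\Delta$.
\end{proof}

\subsection{Intersections on the Galois closure}

\begin{say}\label{galois}
Suppose that $B_iB_j\geq3$ for some $i,j$. Put $B_0=B_i$ if $i=j$, and $B_0=B_i+B_j$ otherwise. As curves on $S$ have square at least $-2$, the divisor $B_0$ has positive degree on each of its components, and
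\[
\beta:=B_0^2\geq B_iB_j-1 .
\]
To prove Theorem \ref{thmB} it suffices to bound $\beta$. We may assume that $\beta>4/c^2$.

Let $\pi\colon Z\to S$ be the Galois closure of $f$, with $Z$ normal. The \emph{support} of a component of $\pi^{-1}(B_0)$ is the set of points of $\Omega$ moved by its inertia group. For a subset $\sigma\subset\Omega$, let $D_\sigma$ be the part of $\pi^*B_0$, with multiplicities, formed by the components with support $\sigma$. In what follows $\sigma$ and $\tau$ run over the supports which occur. We set
\[
a(\sigma,\tau)=\frac{D_\sigma D_\tau}{|G|},\qquad
T=\sum_{\sigma\neq\tau}a(\sigma,\tau),\qquad
O=\sum_{\sigma\neq\tau}\frac{|\sigma\cap\tau|}{d}\,a(\sigma,\tau).
\]
Then $\sum_{\sigma,\tau}a(\sigma,\tau)=\beta$. For $\sigma\neq\tau$, the number $a(\sigma,\tau)$ is a sum of nonnegative local intersection numbers.
\end{say}

\begin{proposition}\label{overlap}
For $0<\eta<c$ one has $O\leq\eta T+C/\eta$.
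\end{proposition}

\begin{proof}
We split $O$ according to the point $s\in B_0$ over which the intersections occur.

\emph{Points with $b(s)<\eta d$.} Let $z\in\pi^{-1}(s)$. The orbits of the stabilizer $G_z$ on $\Omega$ correspond to the points of $f^{-1}(s)$. On the orbit of a standard point, $G_z$ acts through a cyclic group. So a commutator in $G_z$ moves at most $b(s)<cd$ sheets, and hence $G_z$ is abelian.

Consider two local branches of $\pi^{-1}(B_0)$ at $z$, with supports $\sigma\neq\tau$. Branches over the same branch of $B$ are conjugate under $G_z$, so they have the same inertia group. Our two branches therefore lie over different branches of $B$. A standard point is ramified over at most one branch of $B$, so $\sigma\cap\tau$ meets no standard orbit. Thus $|\sigma\cap\tau|<\eta d$, and these points contribute at most $\eta T$ to $O$.

\emph{Points with $b(s)\geq\eta d$.} By Lemma \ref{count} there are at most $C/\eta$ of them. We show that each contributes at most $(h+1)m^2$, where $m=\mult_sB_0$. This suffices, by Lemma \ref{multiplicity}.

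Choose general coordinates $(x,y)$ at $s$, and let $\Phi$ be an equation of $B_0$ which is a Weierstrass polynomial of degree $m$ in $y$. Put $N=(h+1)m$. Over a neighbourhood of $s$, let $\mu\colon\widehat Z\to Z$ be the normalized blow-up of the ideal $(x^N,\Phi)$, and let $\Theta$ be the Cartier divisor which this ideal defines on $\widehat Z$. The function $\Phi/x^N$ is a morphism to $\PP^1$, and it is nonconstant on each exceptional curve. Hence its divisor of zeros is the strict transform $\widehat D=\sum\widehat D_\sigma$ of $\pi^*B_0$, and $\mu^*\pi^*B_0=\widehat D+\Theta$.

Write $\mu^*D_\sigma=\widehat D_\sigma+\Theta_\sigma$. Then $\Theta_\sigma\geq0$ and $\sum\Theta_\sigma=\Theta$. For $\sigma\neq\tau$ the intersection numbers over $s$ satisfy
\[
D_\sigma D_\tau=\widehat D_\sigma\widehat D_\tau+\Theta_\sigma\widehat D_\tau .
\]
Near $\widehat D$ the divisor $\Theta$ has equation $x^N$. So the last terms add up to at most
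\[
\Theta\widehat D=|G|\,Nm=|G|\,(h+1)m^2 .
\]
It remains to prove that, if $\widehat D_\sigma$ and $\widehat D_\tau$ meet at a point $q$ over $s$, then $\sigma$ and $\tau$ are equal or disjoint.

Take a small Milnor tube $V$ for the function $x$ at $q$, so that $V\setminus\{x=0\}$ is a locally trivial fibration over a punctured disc \cite{Le}. We may assume that $|\Phi/x^N|<1$ on $V$. As $\widehat Z$ is normal, $V\setminus\{x=0\}$ is connected. So the monodromy permutes transitively the connected components of a fibre $V\cap\{x=x_0\}$. A branch of $\widehat D_\sigma$ or of $\widehat D_\tau$ at $q$ is a multisection, hence it meets all these components. For every small $x_0\neq0$ we thus find points $P\in D_\sigma$ and $Q\in D_\tau$ in one connected subset of $V\cap\{x=x_0\}$.

The image of this subset in $S$ lies in $\{y:|\Phi(x_0,y)|<|x_0|^N\}$, which is covered by $m$ discs of radius $|x_0|^{h+1}$. Being connected, the image lies in a disc $\Delta$ of radius $2m|x_0|^{h+1}$. For small $x_0$, Lemma \ref{discs} applies to $\Delta$.

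Let $G_\Delta$ be the stabilizer of the component of $\pi^{-1}(\Delta)$ which contains $P$ and $Q$. Its orbits on $\Omega$ correspond to the components of $f^{-1}(\Delta)$. By Lemma \ref{discs} it acts on each orbit through a cyclic group, so it is abelian. The stabilizers of $P$ and $Q$ are the inertia groups of the curves through these points, and they move the sets $\sigma$ and $\tau$. If $\pi(P)=\pi(Q)$, they are conjugate in $G_\Delta$, so $\sigma=\tau$. If $\pi(P)\neq\pi(Q)$, no component of $f^{-1}(\Delta)$ is ramified over both points, so $\sigma\cap\tau=\emptyset$.
\end{proof}

For $v\in\Omega$ let $A_v$ be the set of supports containing $v$, and put $W_v=\sum_{\sigma\in A_v}D_\sigma$.

\begin{lemma}\label{small}
For every $v\in\Omega$ one has $W_v^2\leq0$ and
\[
\sum_{\sigma,\tau\in A_v}|a(\sigma,\tau)|\leq C\sqrt\beta .
\]
\end{lemma}

\begin{proof}
Identify $Z/G_v$ with $X$. Then $W_v$ is the pullback of the part $W$ of $f^*B_0$ supported on $R$. As $R$ is not big, no effective divisor supported on $W_v$ has positive square. In particular $W_v^2\leq0$ and $a(\sigma,\sigma)\leq0$ for all $\sigma$.

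The self-intersection of a curve on $X$ is at least that of its strict transform on $X'$. So adjunction and Lemma \ref{count} give
\[
\sum_{\sigma,\tau\in A_v}a(\sigma,\tau)=\frac{W^2}{d}\geq\frac1d\sum_{f'(R_j)\subset B_0} r_j^2R_j^2\geq-C .
\]
The sum of the terms with $\sigma\neq\tau$ on the left does not depend on $v$, since $G$ is transitive. Averaging over $v$ shows that it equals $O$. Hence
\begin{equation}\label{eq:diag}
\sum_{\sigma\in A_v}|a(\sigma,\sigma)|\leq O+C .
\end{equation}
Averaging \eqref{eq:diag} over $v$ and using $|\sigma|\geq cd$, we get $\sum_\sigma|a(\sigma,\sigma)|\leq(O+C)/c$. Therefore $T\leq\beta+(O+C)/c$.

Now apply Proposition \ref{overlap} with $\eta=\beta^{-1/2}<c/2$. We obtain
\[
O\leq\sqrt\beta+\tfrac12(O+C)+C\sqrt\beta ,
\]
so $O\leq C\sqrt\beta$. Together with \eqref{eq:diag} this proves the lemma.
\end{proof}

Thus the curves in $W_v$ are almost orthogonal to each other and almost isotropic, like the fibres of a fibration. The Hodge index theorem forces them to be almost proportional, and primitivity spreads this to all of $\pi^*B_0$.

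\begin{proof}[Proof of Theorem \ref{thmB}]
By the Hodge index theorem, $\|\xi\|^2=-\xi^2/(|G|\beta)$ defines a Euclidean norm on the real numerical classes on $Z$ orthogonal to $\pi^*B_0$. The numbers
\[
\nu(\sigma)=\frac{D_\sigma\cdot\pi^*B_0}{|G|\beta}>0
\]
define a $G$-invariant probability measure on the set of supports. The number $\alpha=\nu(A_v)$ does not depend on $v$. It equals $\sum_\sigma\nu(\sigma)|\sigma|/d$, so $c\leq\alpha\leq1$. For a nonempty set $U$ of supports put
\[
\xi_U=\frac1{\nu(U)}\sum_{\sigma\in U}D_\sigma-\pi^*B_0 ,
\]
which is orthogonal to $\pi^*B_0$. Write $\xi_v=\xi_{A_v}$. By Lemma \ref{small},
\begin{equation}\label{eq:far}
\|\xi_v\|^2=1-\frac{W_v^2}{\alpha^2|G|\beta}\geq1 .
\end{equation}

Let $\theta=c^2/4$. If $U\subset A_v$ and $\nu(U)\geq\theta$, then $\xi_U-\xi_v$ is a combination of the $D_\sigma$ with $\sigma\in A_v$, whose coefficients have absolute value at most $1/\theta$. So Lemma \ref{small} gives
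\begin{equation}\label{eq:near}
\|\xi_U-\xi_v\|\leq C\beta^{-1/4}.
\end{equation}

Join two distinct points $v,w\in\Omega$ by an edge if $\nu(A_v\cap A_w)\geq\theta$. Since every support has at least two elements,
\[
\sum_{w\neq v}\nu(A_v\cap A_w)=\sum_{\sigma\in A_v}\nu(\sigma)(|\sigma|-1)\geq\frac{\alpha cd}{2}\geq2\theta d .
\]
Hence every vertex has at least $\theta d$ neighbours. The graph is $G$-invariant and $G$ is primitive, so the graph is connected. Along a shortest path, the neighbourhoods of every third vertex are disjoint. So the diameter is at most $3/\theta$. Applying \eqref{eq:near} to $U=A_v\cap A_w$ along the edges of a path, we conclude that
\[
\|\xi_v-\xi_w\|\leq C\beta^{-1/4}\qquad\text{for all }v,w\in\Omega .
\]

The mean of the $\xi_v$ is
\[
\bar\xi=\frac1\alpha\,\pi^*\bar B-\pi^*B_0,\qquad\text{where }\bar B=\sum_{B_i\subset B_0}\frac{n_i}{d}\,B_i .
\]
The divisor $\bar B$ has at most two components, each of square at least $-2$, and its coefficients lie in $[c,1]$. Hence $\bar B^2\geq c^2\beta-4>0$, and
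\[
\|\bar\xi\|^2=1-\frac{\bar B^2}{\alpha^2\beta}\leq1-c^2+\frac4\beta .
\]
Comparing with \eqref{eq:far}, we find
\[
1\leq\|\bar\xi\|+\|\xi_v-\bar\xi\|\leq\Bigl(1-c^2+\frac4\beta\Bigr)^{1/2}+C\beta^{-1/4}.
\]
This bounds $\beta$ in terms of $c$ and $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
If $B$ is not big, then neither is $R$, and $X$ is not of general type by Paragraph \ref{setup}.

Conversely, assume that $B$ is big and that $X$ is not of general type. We must find on $S$ a nef and big divisor of bounded square. In case (a) this is Theorem \ref{thmA}. In case (b), take a big subcurve of $B$ with at most $21$ components. By Theorem \ref{thmB} its intersection matrix has entries between $-2$ and $n_2(c,r)$, so it belongs to a finite list. Hence $\Pic(S)$ contains a class of bounded positive square. A change of sign and reflections in $(-2)$-classes take it to a nef class \cite[Chapter 8]{H}.
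\end{proof}

\begin{say}
A solvable primitive group is a group of affine transformations of a vector space over some $\FF_p$. If the degree $d$ is odd, then $p\geq3$, and a nontrivial element fixes at most $d/3$ points. This justifies the remark after Theorem \ref{criterion}.
\end{say}

\section{The monodromy group}\label{sec:groups}

We use the following consequence of \cite[Theorems 1 and 4, Table 2]{BG}, which relies on the classification of finite simple groups.

\begin{theorem}[Burness--Guralnick]\label{BG}
Let $G$ be a primitive group on a set $\Omega$ of cardinality $d$ larger than an absolute constant. Assume that some nontrivial element moves fewer than $2d/3$ points. Then one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item $G$ is $\Alt_m$ or $\Sym_m$, acting on the $\ell$-element subsets of $\{1,\ldots,m\}$, with $1\leq\ell<m/2$.
\item $G=\Sym_m$ acts on the partitions of $\{1,\ldots,m\}$ into two halves. The only elements of prime order which fix more than $d/3$ points are the transpositions.
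\item $G\subset\mathrm{PGL}(V)$ for a vector space $V$ over $\FF_2$ or $\FF_3$, and $\Omega$ is an orbit containing at least a tenth of the points of $\PP(V)$.
\item $G\subset L\wr\Sym_a$ acts on $\Omega=\Gamma^a$ by the product action, with $a\geq2$ and $|\Gamma|\geq5$.
\end{enumerate}
In cases {\rm (ii)} and {\rm (iii)}, every nontrivial element moves at least $d/3$ points.
\end{theorem}

Case (iii) collects the affine groups over $\FF_2$ and the infinite families of classical groups in \cite[Table 2]{BG}. The latter act on all the points, on the singular points, or on one type of nonsingular points of a projective space. The only other action is that of $\mathrm{Sp}_{n}(2)$ on the quadratic forms of one type, and these form a subset of an affine space of dimension $n$ over $\FF_2$. We regard an affine space as the complement of a hyperplane in $\PP(V)$.

\begin{proof}[Proof of Theorem \ref{main}]
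Let $f$ be indecomposable, with $X$ not of general type, and assume that $G$ is not as in the second case of the theorem. We show that $S$ contains an irreducible curve whose square is bounded in terms of $k$.

We may assume that all the curves on $S$ have square greater than $n_1(1/10)\geq0$. Then the same holds for every nonzero effective divisor, and in particular for every nef and big divisor. Each $B_i$ is big, so Theorem \ref{thmA} shows that
\begin{equation}\label{eq:fix}
\text{every local monodromy fixes more than $2d/5$ sheets.}
\end{equation}
It now suffices to check that Theorem \ref{thmB} applies with $c$ and $r$ depending only on $k$, since it then bounds $B_i^2$.

If $d\leq d_0$, we can take $c=2/d_0$ and $r=d_0$. So we may assume that $d$ is large in terms of $k$. By \eqref{eq:fix} we are in one of the cases of Theorem \ref{BG}. Let $t$ be a local monodromy. Its ramification indices divide its order.

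\emph{Case} (iv) does not occur. An element which permutes the coordinates of $\Gamma^a$ nontrivially fixes at most $d/|\Gamma|\leq d/5$ points. So all the local monodromies lie in $L^a$. Their conjugates generate $G$, hence $G\subset L^a$. Then $G$ permutes the fibres of the first projection $\Gamma^a\to\Gamma$, contradicting primitivity.

\emph{Case} (iii). By \eqref{eq:fix}, $t$ fixes at least $1/25$ of the points of $\PP(V)$. A lift of $t$ to $\mathrm{GL}(V)$ has at most two eigenvalues in the ground field. So one of its eigenspaces $V_0$ accounts for at least $1/50$ of the points of $\PP(V)$, and thus has codimension at most $5$. We may assume that the lift is the identity on $V_0$. A bounded power of it is also the identity on $V/V_0$, and then has order at most $3$. So $t$ has bounded order, and we take $c=1/3$.

\emph{Case} (ii). By \eqref{eq:fix}, every power of $t$ of prime order is a transposition. So the order of $t$ is a power of $2$. A transposition is not a square, hence $t$ is itself a transposition. We take $r=2$ and $c=1/3$.

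\emph{Case} (i). By our assumption $m<k\ell$, so $p=\ell/m$ lies in $[1/k,1/2]$. Moreover $m$ is large, because $d\leq2^m$. A permutation $g$ with $g(i)\neq i$ moves every subset which contains $i$ but not $g(i)$. These subsets form a proportion
\[
\frac{\ell(m-\ell)}{m(m-1)}\geq\frac1{2k}
\]
of $\Omega$, so we take $c=1/(2k)$.

Choose $j$ with $(1-1/k)^j<1/5$. Suppose that $t$ moves at least $3j$ elements of $\{1,\ldots,m\}$. Then there are $j$ disjoint pairs of the form $\{i,t(i)\}$, and a subset fixed by $t$ separates none of them. As $m\to\infty$, the proportion of subsets which separate none of these pairs is
\[
\bigl(1-2p(1-p)\bigr)^j+o(1)\leq(1-1/k)^j+o(1),
\]
uniformly in $p$. This contradicts \eqref{eq:fix}. So $t$ moves fewer than $3j$ elements, and its order is bounded in terms of $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose a minimal subfield of $\mathbb C(Y)$ which strictly contains $\mathbb C(S)$, and let $X$ be the normalization of $S$ in it. The cover $X\to S$ is indecomposable, and $\kappa(X)\leq\kappa(Y)\leq1$. By Theorem \ref{main} its monodromy group is $\Alt_m$ or $\Sym_m$ with $m\geq k$. This group is a quotient of the monodromy group of $Y\dashrightarrow S$.

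As $k\geq5$, assertions (1) and (2) follow. For (3), let $Y$ be a smooth model of the total space of the family. It has a genus one fibration, so it is not of general type. The map $Y\dashrightarrow S$ is not birational, since otherwise $S$ would have a genus one fibration, and hence a curve of square zero. So the first statement applies to this map.
\end{proof}

\end{document}
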